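\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\S}{\mathcal S}
\renewcommand{\H}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fW}{\mathfrak W}
\newcommand{\la}{\lambda}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Sharp higher order spectral shift]{Sharp higher order spectral shift for relative Schatten class forms}
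\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a self-adjoint operator and let $V$ be a symmetric form such that $(I+H^2)^{-1/4}V(I+H^2)^{-1/4}$ lies in the Schatten class $\S^n$. We prove that the pair has a real-valued spectral shift function of order $n$ that is integrable with the weight $(1+|x|)^{-n}$. The trace formula holds for every bounded $f$ with $(1+|x|)^nf^{(n)}\in L^\infty$ whose Taylor remainder is of trace class for the given pair. This strengthens a theorem of van Nuland and Skripka in its hypothesis, weight, bound, and test functions. The weight, the dependence of the bound on $\|V\|$, and the class of bounded test functions are optimal. The hypothesis is necessary when $H$ is semibounded and $n$ is even.
\end{abstract}

\maketitle

\section{Introduction}

A spectral shift function of order $n$ for a self-adjoint operator $H$ and a perturbation $V$ is a function $\eta_n$ such that
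\begin{equation}\label{tf}
\Tr\Big(f(H+V)-\sum_{k=0}^{n-1}\frac1{k!}\frac{d^k}{dt^k}f(H+tV)\big|_{t=0}\Big)=\int_\R f^{(n)}(x)\,\eta_n(x)\,dx .
\end{equation}
For $V\in\S^n$ it was constructed by Krein \cite{Kr} ($n=1$), Koplienko \cite{Ko} ($n=2$), and Potapov, Skripka, and Sukochev \cite{PSS} ($n\ge3$). Perturbations of differential operators are seldom compact. To reach them, van Nuland and Skripka \cite[Theorem 4.1]{vNS} assumed that $V$ is bounded and $V(H-iI)^{-1}\in\S^n$. They obtained \eqref{tf} for a Wiener type class $\fW_n$ of functions $f$, with
\begin{equation}\label{old}
\int_\R\frac{|\eta_n(x)|\,dx}{(1+|x|)^{n+\epsilon}}\le c_n(1+\epsilon^{-1})(1+\|V\|)\,\|V(H-iI)^{-1}\|_n^n,\qquad\epsilon>0 .
\end{equation}

Write $\jp x=(1+x^2)^{1/2}$. We assume only that $V$ is a symmetric form with
\begin{equation}\label{hyp}
K:=\jp H^{-1/2}V\jp H^{-1/2}\in\S^n ,
\end{equation}
and we do not require $H$ to be semibounded. Every symmetric operator $V$ with $V(H-iI)^{-1}\in\S^n$ satisfies \eqref{hyp}, and then $\|K\|_n\le\|V(H-iI)^{-1}\|_n$. Our main result, Theorem \ref{main}, gives the following for every $n\in\N$.
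\begin{enumerate}[(I)]
\item There is a real-valued $\eta_n\in L^1(\R,\jp x^{-n}dx)$, so the endpoint $\epsilon=0$ is attained. For bounded $V$,
\[\int_\R|\eta_n(x)|\jp x^{-n}dx\le c_n\log(2+\|V\|)\,\|K\|_n^n .\]
\item The bound \eqref{old} holds with $\|K\|_n^n$ in place of $(1+\|V\|)\|V(H-iI)^{-1}\|_n^n$.
\item The formula \eqref{tf} holds for each bounded $f$ with $\jp x^nf^{(n)}\in L^\infty$ for which the operator on its left hand side is of trace class.
\end{enumerate}
Section \ref{sec:opt} shows that the weight, the logarithm, the factor $\epsilon^{-1}$, and the condition on $f^{(n)}$ cannot be improved. It also shows that \eqref{hyp} is necessary for semibounded $H$ when $n$ is even or $V$ has a definite sign.

\medskip
\paragraph{\bf New and prior results.}
For $n=1$ and $V(H-iI)^{-1}\in\S^1$, the weight $\jp x^{-1}$ is due to Chattopadhyay and Skripka \cite{CS} and, for unbounded $V$, to Aleksandrov and Peller \cite{AP}. For $n\ge2$, the weight $\jp x^{-n}$ occurs in \cite{CS}, but for a complex-valued function in a different trace formula. Chattopadhyay, van Nuland, and Pradhan \cite{CvNP} extended \eqref{tf} to unbounded operators $V$ with $V(H-iI)^{-1}\in\S^n$, again for Wiener type test functions. Under stronger summability assumptions they also constructed spectral shift functions of orders below $n$, which we do not consider. Pradhan and Skripka \cite{PS} proved positivity of these functions for semibounded $H$. For bounded $V$ with $\S^n$ resolvent difference, \cite{vNS2} gives the orders $2n-1$ and $2n$. To our knowledge, for $n\ge2$ neither the endpoint weight nor the sufficiency of \eqref{hyp} was known.

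Peller \cite{Pe16} proved that Krein's formula holds for every $f$ that maps all trace class perturbations to trace class differences. Relative versions of this theorem are in \cite{AP,APZ}. For $n\ge2$, finding the optimal class of functions is listed as open in \cite{CCGP}. Statement (III) identifies that class, among bounded functions, in the same sense as Peller's theorem: the formula holds as soon as its left hand side is defined. It does so for each individual pair $(H,V)$. Corollary \ref{schatten} is the counterpart for $V\in\S^n$. For $n=1$ we deduce (III) from Pushnitski's invariance principle \cite{Pu}, which carries the main weight in that case.

We do not treat unbounded test functions, we do not describe by smoothness conditions the functions whose remainder is always of trace class, and we do not optimize $c_n$.

\medskip
\paragraph{\bf Methods.}
We rely on the multilinear estimate of \cite{PSS}, the change of variables of \cite{vNS}, and integration in the coupling constant as in \cite{BS}. The trace of the $n$th derivative is cyclically symmetric, so the change of variables can be applied to $f'$ instead of $f$. This removes $\|f\|_\infty$ from the estimate and gives the endpoint weight. Separating a finite rank part of $K$ removes $\|V\|$.

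Indefinite form perturbations can change $\dom|H|^{1/2}$ (see \cite{GKMV}); Lemma \ref{domain} shows that those satisfying \eqref{hyp} do not. The key to (III) is Lemma \ref{adapted}, which bounds traces of finite rank compressions of an operator integral by $\sup$ norms of $f$ and its derivatives, uniformly in the compression. These compressions resemble the averages used by Brislawn \cite{Br} for integral kernels.

\medskip
\paragraph{\bf Examples.}
Condition \eqref{hyp} covers Schr\"odinger and Dirac operators with unbounded potentials, as well as interactions supported on hypersurfaces. The endpoint weight makes the integral representation of the regularized determinant absolutely convergent. See Section \ref{sec:ex}.

\section{Notations}

Fix $n\in\N$ and a self-adjoint operator $H$ in a separable Hilbert space $\H$. We write $\|\cdot\|_p$ for the norm of $\S^p$ and $E_A$ for the spectral measure of $A$, and we set
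\[u(x)=x-i,\quad\Lambda=\jp H,\quad\H_+=\dom\Lambda^{1/2},\quad E_m=E_H([-m,m]).\]
Let $\D=C_c^\infty(\R)$. Fix $\chi\in\D$ with $0\le\chi\le1$, $\chi=1$ on $[-1,1]$, and support in $[-2,2]$, and put $\chi_y(x)=\chi(x/y)$. If $h(x)=\int e^{itx}d\mu(t)$ for a finite measure $\mu$, we put $\|h\|_\M=\|\mu\|$. This norm is submultiplicative, and $\|h\|_\M\le c(\|h\|_{L^2}+\|h'\|_{L^2})$. Constants $c$ depend only on $n$ and on H\"older exponents. Constants $C$ may also depend on $H$ and $V$.

A compact $K=K^*$ defines the form $V[\phi,\psi]=(K\Lambda^{1/2}\phi,\Lambda^{1/2}\psi)$ on $\H_+$. We call $K$ the \emph{weighted operator} of $V$, and we call $V$ a \emph{form perturbation of class $\S^n$} if $K\in\S^n$. For $t\in\R$ we set
\[H_t=H+tV:=\Lambda^{1/2}(H\Lambda^{-1}+tK)\Lambda^{1/2}\]
on its natural domain. For $z\notin\R$, the operator $(H-z)\Lambda^{-1}+tK$ is Fredholm of index zero. It is injective because its imaginary part is $-(\Im z)\Lambda^{-1}$. Hence
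\begin{equation}\label{res}
(H_t-z)^{-1}=\Lambda^{-1/2}\Gamma_t(z)\Lambda^{-1/2},\qquad\Gamma_t(z):=\big((H-z)\Lambda^{-1}+tK\big)^{-1},
\end{equation}
and $H_t$ is self-adjoint. Its resolvent depends norm continuously on $K$.

We shall use the identity
\begin{equation}\label{cosh}
\frac{\sqrt{ab}}{a+b}=\int_\R a^{is}b^{-is}\frac{ds}{2\cosh\pi s},\qquad a,b>0 .
\end{equation}
If $V$ is a symmetric operator with $Y=V\Lambda^{-1}\in\S^n$, it gives $K=\int\Lambda^{is}(Y+Y^*)\Lambda^{-is}(2\cosh\pi s)^{-1}ds$. Thus $\|K\|_n\le\|V(H-iI)^{-1}\|_n$. In this case the operator sum $H+tV$ is self-adjoint and contained in $H_t$, so the two coincide.

\section{Auxiliary technical results}

\subsection{Function classes}

\begin{defn}
Let $\fF_n$ be the set of bounded $f\in C^{n-1}(\R)$ such that $f^{(n-1)}$ is locally absolutely continuous and $u^nf^{(n)}\in L^\infty$. Let $\fM_n$ be the set of $f\in C^n(\R)$ with
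$\|f\|_\fM:=\sum_{k=0}^n\|u^kf^{(k)}\|_\M<\infty$.
\end{defn}

The class $\fW_n$ of \cite[Definition 3.1]{vNS} satisfies $\fW_n\subset\fM_n\subset\fF_n$, and $\fM_n$ is the class used in \cite{CvNP}. We put
\[[f]=\max_{1\le k\le n}\|u^kf^{(k)}\|_\infty,\quad\|f\|_\fF=\|f\|_\infty+[f],\quad\|f\|_*=\sum_{k=0}^n\|u^{k-1}f^{(k)}\|_{L^2}.\]

\begin{lem}\label{fun}
\begin{enumerate}[(i)]
\item If $f\in\fF_n$, then $\|f\|_*\le c\|f\|_\fF<\infty$.
\item If $f'\in\D$ and $0\le\epsilon\le1$, then $\|\jp x^{k+\epsilon}f^{(k)}\|_\infty\le c\|\jp x^{n+\epsilon}f^{(n)}\|_\infty$ for $1\le k\le n$.
\item For $f\in\fF_n$ there are $f_m\in\D$ with $\|f_m\|_\fF\le c\|f\|_\fF$, $\|f_m-f\|_*\to0$, and $f_m^{(n)}\to f^{(n)}$ a.e. If $f\in\fM_n$, then also $\|f_m\|_\fM\le c\|f\|_\fM$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), apply the Landau--Kolmogorov inequality on $[x,x+\jp x/2]$ and note that $1/u\in L^2$. For (ii), integrate repeatedly from the nearer infinity.

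For (iii), take $f_m=\chi_m\cdot(f*\rho_m)$, where $\rho_m$ is a mollifier supported in $[-1/m,1/m]$. The functions $u^j\chi_m^{(j)}$ are dilates of $(x-i/m)^j\chi^{(j)}(x)$, so their $\M$-norms are bounded in $m$. Also, $u^k(x)f^{(k)}(x-s)$ is a translate of $(1+s/u)^ku^kf^{(k)}$, and $\|1/u\|_\M<\infty$. The Leibniz rule now gives both norm bounds. All derivatives of order at most $n$ converge a.e., and $\|f_m-f\|_*\to0$ by dominated convergence.
\end{proof}

\subsection{Multilinear operator integration}

Suppose that
\[\phi(\la_0,\dots,\la_k)=\int\prod_{j=0}^ka_j(\la_j,\omega)\,d\nu(\omega),\qquad\int\prod_{j=0}^k\|a_j(\cdot,\omega)\|_\infty\,d|\nu|<\infty .\]
We call the infimum of the last integral the \emph{projective norm} of $\phi$. For self-adjoint $A_j$ and bounded $X_j$, the operator
\[T_\phi^{A_0,\dots,A_k}(X_1,\dots,X_k)=\int a_0(A_0,\omega)X_1a_1(A_1,\omega)\cdots X_ka_k(A_k,\omega)\,d\nu(\omega)\]
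does not depend on the representation of $\phi$. It obeys H\"older's inequality with the projective norm as constant. The divided difference $h^{[k]}$ has projective norm at most $\|h^{(k)}\|_\M/k!$. See \cite{ACDS,Pe06,ST} for these facts.

By the Helffer--Sj\"ostrand formula \cite[Section 2.2]{Da}, each $f\in\D$ can be written as $f(x)=\int(x-z)^{-1}d\sigma_f(z)$. Here $\sigma_f$ is a compactly supported measure on $\C$ with $\int|\Im z|^{-N}d|\sigma_f|<\infty$ for all $N$. Therefore
\[f^{[k]}(\la_0,\dots,\la_k)=(-1)^k\int\prod_{j=0}^k(\la_j-z)^{-1}d\sigma_f(z).\]
The identities below that are linear in $f\in\D$ need thus only be checked for $f=(\cdot-z)^{-1}$. For $k\ge1$ we define the weighted integral
\[M_f^{A_0,\dots,A_k}:=T^{A_0,\dots,A_k}_{f^{[k]}w_k},\qquad w_k=\jp{\la_0}^{1/2}\jp{\la_1}\cdots\jp{\la_{k-1}}\jp{\la_k}^{1/2}.\]

The next result follows from \cite[Theorem 5.3]{PSS} and \cite[Theorem 4.3.10]{ST}. It is recorded in this form in \cite[Lemma 4.3]{vNS} and \cite[Section 2]{vNS2}.

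\begin{thm}\label{pss}
Let $h\in\D$, $1\le p_j<\infty$, and $Y_j\in\S^{p_j}$.
\begin{enumerate}[(i)]
\item If $k\ge0$ and $\sum_{j=0}^k1/p_j=1$, then
\[|\Tr Y_0T_{h^{[k]}}^{A_0,\dots,A_k}(Y_1,\dots,Y_k)|\le c\|h^{(k)}\|_\infty\prod_{j=0}^k\|Y_j\|_{p_j}.\]
\item If $k\ge1$, $\sum_{j=1}^k1/p_j=1$, and $A_0=A_k$, then
\[|\Tr T_{h^{[k]}}^{A_0,\dots,A_k}(Y_1,\dots,Y_k)|\le c\|h^{(k)}\|_\infty\prod_{j=1}^k\|Y_j\|_{p_j}.\]
\end{enumerate}
\end{thm}

For a finite index set $N$, let $h[N]$ be the divided difference of $h$ with nodes $\la_j$, $j\in N$, and let $h[\emptyset]=0$. The Leibniz rule gives $u(\la_j)h[N]=(hu)[N]-h[N\setminus\{j\}]$ for $j\in N$. Iterating as in \cite[Theorem 3.10]{vNS}, we get, for $J\subset N$,
\begin{equation}\label{cov}
h[N]\prod_{j\in J}u(\la_j)=\sum_{L\subset J}(-1)^{|J\setminus L|}\,(hu^{|L|})[(N\setminus J)\cup L].
\end{equation}
The weights $\jp{\la_j}$ and $u(\la_j)$ differ by a unimodular function of one variable. Exchanging them only multiplies an argument of the operator integral by a unitary, and we do so freely.

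\begin{lem}\label{weighted}
Let $f\in\D$, $1\le k\le n$, $1\le p_j<\infty$, and $\sum_{j=1}^k1/p_j=1$. Put $M=M_f^{A_0,\dots,A_k}(X_1,\dots,X_k)$ and $\Pi=\prod_j\|X_j\|_{p_j}$.
\begin{enumerate}[(i)]
\item $\|M\|_1\le c\|f\|_\fM\Pi$.
\item If $A_0=A_k$, then $|\Tr M|\le c\|f\|_\fF\Pi$.
\item If all $A_j=A$ and all $X_j=X\in\S^k$, then $|\Tr M|\le c[f]\,\|X\|_k^k$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $(fu^p)^{(p)}$ is a linear combination of $u^jf^{(j)}$, $0\le j\le p$.

(i) By \eqref{cosh}, it suffices to bound the projective norms of $f^{[k]}\prod_{j\in J}\jp{\la_j}$ for $J=\{1,\dots,k\}$ and $J=\{0,\dots,k-1\}$. By \eqref{cov}, both are at most $c\sum_{p\le k}\|(fu^p)^{(p)}\|_\M$.

(ii) By cyclicity of the trace, we may replace $w_k$ by $\jp{\la_1}\cdots\jp{\la_k}$. Apply \eqref{cov} with $J=\{1,\dots,k\}$. The term indexed by $L$, with $|L|=p$, is an operator integral with symbol $(fu^p)^{[p]}$ whose arguments are products of consecutive $X_j$. If $k\in L$, Theorem \ref{pss}(ii) applies. If $k\notin L$, one such product stands outside the integral, and Theorem \ref{pss}(i) applies.

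(iii) Let $G(z)=\jp A(A-z)^{-1}$. For $f=(\cdot-z)^{-1}$,
\[\Tr M=(-1)^k\Tr G'(z)X(G(z)X)^{k-1}=\frac{(-1)^k}k\,\partial_z\Tr(G(z)X)^k .\]
Hence, for $f\in\D$,
\[\Tr M=\frac1k\Tr T_\psi^{A,\dots,A}(X,\dots,X)X,\qquad\psi=(f')^{[k-1]}(\la_1,\dots,\la_k)\prod_{j=1}^k\jp{\la_j}.\]
Apply \eqref{cov} with $h=f'$ and $N=J=\{1,\dots,k\}$. After a cyclic permutation, each term has the form $\Tr Y_0T_{(f'u^p)^{[p-1]}}(Y_1,\dots,Y_{p-1})$ with $1\le p\le k$. Each $Y_j$ is a product of unitaries and at least one factor $X$. Since $(f'u^p)^{(p-1)}$ is a linear combination of $u^jf^{(j)}$ with $1\le j\le p$, Theorem \ref{pss}(i) completes the proof.
\end{proof}

We next extend Lemma \ref{weighted}(ii) to certain compressions.

\begin{defn}
A finite rank projection $P=\sum_\alpha(\cdot,e_\alpha)e_\alpha$ is \emph{adapted} to $H$ if there are mutually orthogonal projections $Q_\alpha$ commuting with $H$ and intervals $I_\alpha$ of length at most $1$ such that $Q_\alpha\le E_H(I_\alpha)$ and $e_\alpha$ is a unit vector in $\ran Q_\alpha$.
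\end{defn}

Decompose $\H$ into orthogonal cyclic subspaces for $H$, with cyclic vectors $g_1,g_2,\dots$. Let $P_k$ be the projection onto the span of the vectors $E_H(I)g_j$, where $j\le k$ and $I\subset[-k,k)$ is a half-open dyadic interval of length $2^{-k}$. The $P_k$ are adapted to $H$ and increase strongly to the identity.

\begin{lem}\label{adapted}
If $P$ is adapted to $H$, $f\in\D$, and $X_1,\dots,X_n\in\S^n$, then
\[\big|\Tr PM_f^{H,A_1,\dots,A_{n-1},H}(X_1,\dots,X_n)\big|\le c\|f\|_\fF\prod_{j=1}^n\|X_j\|_n ,\]
with $c$ independent of $P$.
\end{lem}

\begin{proof}
Let $\mathcal K=\bigoplus_\alpha\ran Q_\alpha\otimes\ran Q_\alpha$. On $\mathcal K$, the operators $A=\bigoplus H\otimes I$ and $B=\bigoplus I\otimes H$ are bounded, commute, and satisfy $\|A-B\|\le1$. Define contractions $J_1,J_2:\H\to\mathcal K$ by
\[J_1\psi=\bigoplus_\alpha Q_\alpha\psi\otimes e_\alpha,\qquad J_2\psi=\bigoplus_\alpha e_\alpha\otimes Q_\alpha\psi .\]
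Then $J_2^*J_1=P$, and $J_1h(H)=h(A)J_1$ and $h(H)J_2^*=J_2^*h(B)$ for bounded Borel $h$. With $C_s=sA+(1-s)B$ we have
\[(B-z)^{-1}(A-z)^{-1}=\int_0^1(C_s-z)^{-2}ds .\]
Consequently, for $Z\in\S^1$,
\begin{align*}
&\Tr P\Lambda^{1/2}(H-z)^{-1}Z\Lambda^{1/2}(H-z)^{-1}\\
&\qquad=\Tr(A-z)^{-1}\jp A^{1/2}J_1ZJ_2^*\jp B^{1/2}(B-z)^{-1}\\
&\qquad=\int_0^1\Tr(C_s-z)^{-1}\jp A^{1/2}J_1ZJ_2^*\jp B^{1/2}(C_s-z)^{-1}ds .
\end{align*}
Take $Z=X_1\jp{A_1}(A_1-z)^{-1}X_2\cdots X_n$ and integrate against $(-1)^nd\sigma_f(z)$. The trace in the statement becomes
\[\int_0^1\Tr M_f^{C_s,A_1,\dots,A_{n-1},C_s}(U_sX_1,X_2,\dots,X_nU_s')\,ds,\]
where $U_s=\jp{C_s}^{-1/2}\jp A^{1/2}J_1$ and $U_s'=J_2^*\jp B^{1/2}\jp{C_s}^{-1/2}$. Both have norm at most $\sqrt2$, because $\|A-C_s\|\le1$ and $\|B-C_s\|\le1$. Now apply Lemma \ref{weighted}(ii) in $\mathcal K\oplus\H$.
\end{proof}

\subsection{Stability of the form domain}

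By Theorem \ref{pss}(i) and duality, there is $\kappa=\kappa_n\geq1$ with
\[\|T^{A,B}_{h^{[1]}}(Y)\|_{2n}\le\kappa\|h'\|_\infty\|Y\|_{2n},\qquad h\in\D .\]
We set $\delta_n=1/(2\kappa)$.

\begin{lem}\label{domain}
Let $V$ be a form perturbation of class $\S^n$. Then $\dom\jp{H+V}^{1/2}=\H_+$, so that $W=\Lambda^{1/2}\jp{H+V}^{-1/2}$ is bounded and invertible. The norms $\|W^{\pm1}\|$ stay bounded as $K$ ranges over a compact subset of $\S^n$. If $\|K\|\le\delta_n$, then $\|W^*KW\|_n\le4\|K\|_n$.
\end{lem}

\begin{proof}
\emph{Step 1: $\|K\|\le\delta_n$ and $K=E_mKE_m$.} By restricting to $\ran E_m$, we may assume that $H$ is bounded. Choose $h\in\D$ with $\|h'\|_\infty\le1$ and $h(x)=\jp x$ on the spectra of $H$ and $H_1$. Multiply $\jp{H_1}-\Lambda=T^{H_1,H}_{h^{[1]}}(V)$ by $\jp{H_1}^{-1/2}$ on the left and by $\Lambda^{-1/2}$ on the right. This gives
\[W^{-1}-W^*=T^{H_1,H}_{h^{[1]}}(W^*K).\]
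Write $W^*=UG$ with $U$ unitary and $G>0$. Then $W^{-1}-W^*=U(G^{-1}-G)$. Since $|s^{\pm1}-1|\le|s^{-1}-s|$ for $s>0$,
\[\|G^{-1}-G\|_{2n}\le\kappa\|GK\|_{2n}\le\kappa\|K\|_{2n}+\tfrac12\|G^{-1}-G\|_{2n}.\]
The left hand side is finite by the first inequality. Therefore $\|G^{\pm1}-I\|_{2n}\le2\kappa\|K\|_{2n}$, and $\|W^{\pm1}\|\le b:=1+2\kappa\|K\|_n$. Using $\|K\|_{2n}^2\le\|K\|\|K\|_n$, we also obtain
\[\|W^*KW\|_n\le\big\||K|^{1/2}G\big\|_{2n}^2\le\big(\|K\|_n^{1/2}+2\kappa\|K\|^{1/2}\|K\|_{2n}\big)^2\le4\|K\|_n .\]

\emph{Step 2: $\|K\|\le\delta_n$.} Let $V_m$ and $W_{(m)}$ correspond to $E_mKE_m$. By \eqref{res}, $\jp{H+V_m}^{-1}\to\jp{H+V}^{-1}$ in norm. The inequalities $b^{-2}\Lambda^{-1}\le\jp{H+V_m}^{-1}\le b^2\Lambda^{-1}$ pass to the limit. This proves the equality of domains and $\|W^{\pm1}\|\le b$. Moreover, $W_{(m)}^*\to W^*$ on $\H_+$ and hence strongly. So $W_{(m)}^*E_mKE_mW_{(m)}\to W^*KW$ in $\S^n$, and the last assertion follows.

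\emph{Step 3.} Given a compact subset of $\S^n$, choose $m$ such that $\|K-E_mKE_m\|\le\delta_n$ for all $K$ in it. Step 2 applies to $A=H+(V-V_m)$, and $\|V_m\|\le\jp m\|K\|$. For bounded self-adjoint $B$, the resolvent identity gives $\|\jp A\jp{A+B}^{-1}\|\le1+\|B\|$. Operator monotonicity of the square root then gives $\jp A\le(1+\|B\|)\jp{A+B}$, and likewise with $A$ and $A+B$ exchanged. Take $B=V_m$.
\end{proof}

\subsection{Taylor remainder via operator integrals}

Let $V$ be a form perturbation of class $\S^n$. Put
\[W_t=\Lambda^{1/2}\jp{H_t}^{-1/2},\qquad W=W_1,\qquad K_t=W_t^*KW_t .\]
By \eqref{res},
\begin{equation}\label{gamma}
\Gamma_t(z)=W_t\jp{H_t}(H_t-z)^{-1}W_t^*,\qquad\Lambda^{-1/2}W_t=\jp{H_t}^{-1/2}.
\end{equation}

We define the \emph{Taylor remainder} $R_n(f)=R_{n,H,f}(V)$ as the form
\[R_n(f)[\phi,\psi]=(f(H_1)\phi,\psi)-\sum_{k=0}^{n-1}\frac1{k!}\frac{d^k}{dt^k}(f(H_t)\phi,\psi)\big|_{t=0},\qquad\phi,\psi\in\H_+ .\]
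We write $R_n(f)\in\S^1$ if this form is given by a trace class operator. When the derivatives exist in any of the usual operator topologies, $R_n(f)$ is the operator in \eqref{tf}.

\begin{lem}\label{rem}
\begin{enumerate}[(i)]
\item For $f\in\D$ and $k\ge1$,
\begin{align}
\frac1{k!}\frac{d^k}{dt^k}f(H_t)&=M_f^{H_t,\dots,H_t}(K_t,\dots,K_t),\label{der}\\
R_n(f)&=M_f^{H,H_1,H,\dots,H}(KW,W^*K,K,\dots,K),\label{remmoi}\\
\Tr R_n(f)&=n\int_0^1(1-t)^{n-1}\Tr M_f^{H_t,\dots,H_t}(K_t,\dots,K_t)\,dt.\label{taylor}
\end{align}
There are $k$ arguments in \eqref{der} and $n$ in the other two formulas. For $n=1$, \eqref{remmoi} reads $R_1(f)=M_f^{H,H_1}(KW)$.
\item For $f\in\fF_n$, the map $t\mapsto\Lambda^{-1/2}f(H_t)\Lambda^{-1/2}$ is $C^{n-1}$ in norm. Thus $R_n(f)$ is defined, and $\|\Lambda^{-1/2}R_n(f)\Lambda^{-1/2}\|\le C\|f\|_*$.
\item For $f\in\fM_n$, we have $R_n(f)\in\S^1$.
\end{enumerate}
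\end{lem}

\begin{proof}
(i) We have $\frac1{k!}\partial_t^k\Gamma_t=(-1)^k\Gamma_t(K\Gamma_t)^k$, which is $\S^1$-continuous in $t$ for $k=n$, and
\begin{equation}\label{gammarem}
\Gamma_1-\sum_{k=0}^{n-1}(-1)^k\Gamma_0(K\Gamma_0)^k=(-1)^n\Gamma_0K\Gamma_1(K\Gamma_0)^{n-1}.
\end{equation}
Together with \eqref{gamma} and Taylor's formula, this proves (i) for resolvents. Lemma \ref{domain} justifies integration against $\sigma_f$.

(ii) Let $f\in\D$, $F(t)=\Lambda^{-1/2}f(H_t)\Lambda^{-1/2}$, and $|t|\le1$. Then $\|F(t)\|\le C\|f/u\|_\infty\le C\|f\|_*$. For $1\le k\le n-1$, \eqref{der} gives
\[\frac{F^{(k)}(t)}{k!}=(W_t^{-1})^*\,T^{H_t,\dots,H_t}_{f^{[k]}\jp{\la_1}\cdots\jp{\la_{k-1}}}(K_t,\dots,K_t)\,W_t^{-1}.\]
By \eqref{cov}, the projective norm of the symbol is at most $c\sum_{p\le n-2}\|(fu^p)^{(p+1)}\|_\M$. For $p\le n-2$, the function $(fu^p)^{(p+1)}$ and its derivative have $L^2$-norms at most $c\|f\|_*$. Hence $\|F\|_{C^{n-1}[-1,1]}\le C\|f\|_*$. Lemma \ref{fun}(iii) extends this to $\fF_n$, and the same argument works on any compact interval.

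(iii) Take $f_m$ from Lemma \ref{fun}(iii). By \eqref{remmoi} and Lemma \ref{weighted}(i), the operators $R_n(f_m)$ are bounded in $\S^1$. By (ii), they converge to $R_n(f)$ as forms. The trace norm is weakly lower semicontinuous, so $R_n(f)\in\S^1$.
\end{proof}

\section{Existence of the spectral shift function}

For $y\ge1$, put $K^{(y)}=(y^2+H^2)^{-1/4}V(y^2+H^2)^{-1/4}$. Then $K^{(y)}=DKD$, where the contraction $D=\Lambda^{1/2}(y^2+H^2)^{-1/4}$ tends strongly to zero. So $\|K^{(y)}\|_n\le\|K\|_n$ and $\|K^{(y)}\|\to0$ as $y\to\infty$.

\begin{thm}\label{main}
Let $n\in\N$, let $H$ be self-adjoint, and let $V$ be a form perturbation of class $\S^n$ with weighted operator $K$. There is a unique $\eta_n\in L^1(\R,\jp x^{-n}dx)$ such that $\int_{-1}^1x^j\eta_n(x)\,dx=0$ for $0\le j\le n-2$ and
\begin{equation}\label{tff}
\Tr R_{n,H,f}(V)=\int_\R f^{(n)}(x)\,\eta_n(x)\,dx
\end{equation}
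for all $f\in\D$. It is real-valued and has the following properties.
\begin{enumerate}[(i)]
\item Formula \eqref{tff} holds for every $f\in\fF_n$ such that $R_{n,H,f}(V)\in\S^1$. In particular, it holds for every $f\in\fM_n$.
\item If $n\ge2$, then for every $f\in\fF_n$,
\[\lim_{k\to\infty}\Tr P_kR_{n,H,f}(V)P_k=\int_\R f^{(n)}(x)\,\eta_n(x)\,dx,\]
where the projections $P_k$, defined before Lemma \ref{adapted}, depend only on $H$.
\item For all $\epsilon>0$ and all $y\ge1$ with $\|K^{(y)}\|\le\delta_n$,
\begin{align}
\int_\R|\eta_n(x)|\jp x^{-n-\epsilon}dx&\le c_n(1+\epsilon^{-1})\|K\|_n^n,\label{epsbound}\\
\int_\R|\eta_n(x)|\jp x^{-n}dx&\le c_n\log(2y)\,\|K\|_n^n.\label{logbound}
\end{align}
If $V$ is bounded, $\log(2y)$ can be replaced by $\log(2+\|V\|)$.
\end{enumerate}
\end{thm}

We first bound the functional $\ell(f)=\Tr R_n(f)$ on $\D$ and represent it by a measure. We then prove absolute continuity together with (i) and (ii), separately for $n\ge2$ and $n=1$. The bounds in (iii) follow by duality.

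\subsection{Existence of the spectral shift measure}

\begin{prop}\label{bounds}
Let $f\in\D$.
\begin{enumerate}[(i)]
\item If $\|K\|\le\delta_n$, then $|\ell(f)|\le c[f]\,\|K\|_n^n$.
\item In general, $|\ell(f)|\le c([f]+\|f'\|_{L^1})\|K\|_n^n$.
\item If $y\geq1$ and $\|K^{(y)}\|\le\delta_n$, then $|\ell(f)|\le c\log(2y)[f]\,\|K\|_n^n$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Lemma \ref{domain}, applied to $tK$, gives $\|K_t\|_n\le4\|K\|_n$ for $0\le t\le1$. Use \eqref{taylor} and Lemma \ref{weighted}(iii).

(ii) Write $K=K'+K''$, where $K''$ is the spectral part of $K$ with eigenvalues of modulus greater than $\delta_n$. Its rank $r$ is at most $\delta_n^{-n}\|K\|_n^n$. Part (i) applies to the form $V'$ with weighted operator $K'$. By \eqref{der}, $R_{n,H,f}(V)-R_{n,H,f}(V')$ equals
\[f(H+V)-f(H+V')-\sum_{k=1}^{n-1}\big(M_f^{H,\dots,H}(K,\dots,K)-M_f^{H,\dots,H}(K',\dots,K')\big).\]

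The form $V''_m$ with weighted operator $E_mK''E_m$ is a bounded operator of rank at most $r$. Krein's spectral shift function for such a perturbation is bounded by $r$ \cite[Section 8.2]{Ya}. Hence
\[|\Tr(f(H+V'+V''_m)-f(H+V'))|\le r\|f'\|_{L^1}.\]
We have $E_mK''E_m\to K''$ in $\S^1$. By \eqref{res}, \eqref{gamma}, and Lemma \ref{domain}, it follows that $\|f(H+V'+V''_m)-f(H+V)\|_1\to0$. So the first difference contributes at most $r\|f'\|_{L^1}$ to the trace.

The $k$th summand telescopes into $k$ terms, each with one argument $K''$ and $k-1$ arguments $K$ or $K'$. Let $1/p=1-(k-1)/n$. Then
\[\|K''\|_p\le r^{1-k/n}\|K\|_n\le c\|K\|_n^{n-k+1}.\]
By Lemma \ref{weighted}(ii), the trace of each term is at most $c\|f\|_\fF\|K\|_n^n$. Since $\|f\|_\infty\le\|f'\|_{L^1}$, this proves (ii).

(iii) Assume $[f]=1$. Put $f_1=\chi_y\cdot(f-f(0))$ and $f_2=f-f_1$; both lie in $\D$. On $[-2y,2y]$ we have $|f-f(0)|\le c\log(2y)$. Hence $[f_1]+\|f_1'\|_{L^1}\le c\log(2y)$, and (ii) bounds $\ell(f_1)$. The function $f_2$ is constant on $[-y,y]$, so
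\[(y^2+x^2)^{k/2}|f_2^{(k)}(x)|\le c\log(2y),\qquad1\le k\le n .\]
The pair $(H/y,V/y)$ has weighted operator $K^{(y)}$. Part (i), applied to this pair and the function $x\mapsto f_2(yx)$, bounds $\ell(f_2)$.
\end{proof}

By Proposition \ref{bounds}(iii) and Lemma \ref{fun}(ii), $|\ell(f)|\le C\|\jp x^nf^{(n)}\|_\infty$ on $\D$. The Hahn--Banach and Riesz theorems give a finite measure $\nu$ with
\begin{equation}\label{measure}
\ell(f)=\int_\R f^{(n)}(x)\jp x^nd\nu(x),\qquad f\in\D .
\end{equation}

\subsection{Absolute continuity and the trace formula for $n\ge2$}

\begin{lem}\label{split}
Let $n\ge2$ and $\epsilon>0$. There is a linear map $S:\D\to\S^1$ such that $\|S(f)\|_1\le C_\epsilon\|f\|_*$ and
\begin{equation}\label{err}
|\Tr P(R_n(f)-S(f))|\le\epsilon\|f\|_\fF
\end{equation}
for all $f\in\D$, both for $P=I$ and for every $P$ adapted to $H$.
\end{lem}

\begin{proof}
Let $\mathcal X$ be the linear space of operators $YH_1-HY$, where $Y$ has finite rank and $Y=E_H(\Delta)YE_{H_1}(\Delta)$ for some bounded interval $\Delta$. We claim that $KW$ lies in the $\S^n$-closure of $\mathcal X$.

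Suppose that $Z\in\S^{n/(n-1)}$ annihilates $\mathcal X$. Then $E_{H_1}(\Delta)(H_1Z-ZH)E_H(\Delta)=0$ for all bounded $\Delta$, so $Z$ intertwines $E_H$ and $E_{H_1}$. Since $n\ge2$, the operator $Z$ is compact, and $Z^*Z$ commutes with $E_H$. Therefore $Z$ has a Schmidt expansion $\sum_js_j(\cdot,\phi_j)\psi_j$ with $H\phi_j=\la_j\phi_j$ and $H_1\psi_j=\la_j\psi_j$. Now
\[\jp{\la_j}(KW\psi_j,\phi_j)=V[\psi_j,\phi_j]=(H_1\psi_j,\phi_j)-(\psi_j,H\phi_j)=0 .\]
Hence $\Tr ZKW=0$, and the claim follows from the Hahn--Banach theorem.

Approximate the arguments in \eqref{remmoi} in $\S^n$ by finite rank operators $X_1,\dots,X_n$. We choose them so that $X_1\in\mathcal X$, $X_2=E_{H_1}(\Delta)X_2E_H(\Delta)$, and $X_j=E_H(\Delta)X_jE_H(\Delta)$ for $j\ge3$, with $\Delta$ bounded. Put
\[S(f)=M_f^{H,H_1,H,\dots,H}(X_1,\dots,X_n).\]
If the approximation is close enough, telescoping and Lemma \ref{adapted} give \eqref{err} for all adapted $P$. Taking $P=P_k\to I$ gives it for $P=I$.

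The weight $w_n$ can be absorbed into the arguments, which keep their form. So $S(f)=T^{H,H_1,H,\dots,H}_{f^{[n]}}(YH_1-HY,X_2',\dots,X_n')$ with finite rank $Y$ and $X_j'$. The recursion for divided differences gives
\[S(f)=YT^{H_1,H,\dots,H}_{f^{[n-1]}}(X_2',\dots,X_n')-T^{H,\dots,H}_{f^{[n-1]}}(YX_2',X_3',\dots,X_n').\]
Thus $\|S(f)\|_1\le C_\epsilon\|f^{(n-1)}\|_\M\le C_\epsilon'\|f\|_*$.
\end{proof}

\begin{prop}\label{higher}
Let $n\ge2$. Then $\jp x^nd\nu=\eta\,dx$ for some $\eta\in L^1(\R,\jp x^{-n}dx)$, and $\Tr P_kR_n(f)P_k\to\int f^{(n)}\eta\,dx$ for every $f\in\fF_n$.
\end{prop}

\begin{proof}
Lemma \ref{split} gives
\begin{equation}\label{ui}
|\ell(f)|\le C_\epsilon\|f\|_*+\epsilon\|f\|_\fF,\qquad f\in\D,\ \epsilon>0 .
\end{equation}
Let $N\subset(-a,a)$ be a compact null set. Choose $\theta_m\in\D$, supported in $(-a,a)$, with $0\le\theta_m\le1$ and $\theta_m\to1_N$ pointwise. Let $F_m$ be the $n$-fold primitive of $\theta_m$ that vanishes to the left of $-a$, and let $g_m=\chi_aF_m$. Then $\|g_m\|_*\to0$, the norms $\|g_m\|_\fF$ are bounded, and $g_m^{(n)}\to1_N$ pointwise. By \eqref{measure} and \eqref{ui}, $\int_N\jp x^nd\nu=\lim\ell(g_m)=0$. So $\nu$ is absolutely continuous.

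Let $f\in\fF_n$, take $f_m$ from Lemma \ref{fun}(iii), and take $S$ from Lemma \ref{split}. As $m\to\infty$:
\begin{itemize}
\item $S(f_m)$ converges in $\S^1$ to some operator $S_f$;
\item $\ell(f_m)\to\int f^{(n)}\eta\,dx$, by dominated convergence;
\item $\Tr P_kR_n(f_m)P_k\to\Tr P_kR_n(f)P_k$ for each $k$, by Lemma \ref{rem}(ii).
\end{itemize}
Passing to the limit in \eqref{err}, with $P=P_k$ and with $P=I$, we get
\[\Big|\Tr P_kR_n(f)P_k-\int f^{(n)}\eta\,dx\Big|\le2c\epsilon\|f\|_\fF+|\Tr(I-P_k)S_f| .\]
Let $k\to\infty$ and then $\epsilon\to0$.
\end{proof}

\subsection{Absolute continuity and the trace formula for $n=1$}

For bounded self-adjoint $A,B$ with $B-A\in\S^1$, let $\xi_{B,A}\in L^1(\R)$ be Krein's function. It satisfies $\Tr(B-A)=\int\xi_{B,A}$. We need the following invariance principle.

\begin{thm}[Pushnitski \cite{Pu}]\label{push}
Let $A,B$ be as above, and let $h:\R\to\R$ be increasing and bi-Lipschitz with $h(B)-h(A)\in\S^1$. Then $\xi_{h(B),h(A)}(h(x))=\xi_{B,A}(x)$ for a.e.\ $x$.
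\end{thm}

This combines properties (iii) and (iv) of \cite[Section 1.5]{Pu}, proved there in Sections 6 and 7. The first expresses $\xi_{B,A}(x)$, for a.e.\ $x$, as the mean of a spectral flow. The second says that this flow is invariant under $h$ at each point where \cite[Assumption 1.1]{Pu} holds. That assumption asks that $h'(x)>0$ exist and that $\inf_{|t-x|>\delta}|h(t)-h(x)|>0$ for all $\delta>0$. A bi-Lipschitz increasing $h$ satisfies it a.e., and both $h$ and $h^{-1}$ preserve null sets.

Let $g$ be real-valued and Lipschitz with $g(B)-g(A)\in\S^1$. Apply Theorem \ref{push} to $h(x)=g(x)+Lx$ with $L>\|g'\|_\infty$. Then $\Tr(h(B)-h(A))=\int\xi_{h(B),h(A)}=\int h'\xi_{B,A}$. Subtracting $L\Tr(B-A)$ gives
\begin{equation}\label{lip}
\Tr(g(B)-g(A))=\int_\R g'\,\xi_{B,A}\,dx .
\end{equation}

\begin{prop}\label{first}
Let $n=1$. Then $\jp x\,d\nu=\eta\,dx$ for some $\eta\in L^1(\R,\jp x^{-1}dx)$, and $\Tr R_1(f)=\int f'\eta\,dx$ for every $f\in\fF_1$ with $R_1(f)\in\S^1$.
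\end{prop}

\begin{proof}
Put $A=\arctan H$ and $B=\arctan H_1$. Since $\arctan x=\Re\int_1^\infty(x-iy)^{-1}dy$, we have, in the weak sense,
\[B-A=-\Re\int_1^\infty\Lambda^{1/2}(H-iy)^{-1}KW\jp{H_1}^{1/2}(H_1-iy)^{-1}dy .\]
The function $\int_1^\infty\jp x(x^2+y^2)^{-1}dy$ of $x$ is bounded. Applying the Cauchy--Schwarz inequality to each term of the Schmidt expansion of $KW$ gives $\|B-A\|_1\le c\|KW\|_1$. Krein's formula then yields $\ell(f)=\int f'(x)\xi_{B,A}(\arctan x)\,dx$ on $\D$. Comparing with \eqref{measure}, we find that $\jp x\,d\nu=\eta\,dx$, where $\eta-\xi_{B,A}\circ\arctan$ is constant.

Let $f\in\fF_1$ with $R_1(f)\in\S^1$. We may assume that $f$ is real-valued. We have
\[R_1(\chi_yf)=\chi_y(H)R_1(f)+R_1(\chi_y)f(H_1).\]
By Lemma \ref{weighted}(i), the maps $M_{\chi_y}^{H,H_1}$, $y\ge1$, are uniformly bounded on $\S^1$. For bounded $\Delta$ and large $y$, they vanish on $E_H(\Delta)\S^1E_{H_1}(\Delta)$. Hence $R_1(\chi_y)=M_{\chi_y}^{H,H_1}(KW)\to0$ in $\S^1$. It follows that $R_1(\chi_yf)\in\S^1$ and $R_1(\chi_yf)\to R_1(f)$ in $\S^1$.

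Apply \eqref{lip} to $g=(\chi_yf)\circ\tan$, extended by zero outside $(-\pi/2,\pi/2)$. This gives $\Tr R_1(\chi_yf)=\int(\chi_yf)'\eta\,dx$. Let $y\to\infty$ and use dominated convergence.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
Two locally integrable functions that satisfy \eqref{tff} on $\D$ differ by a polynomial of degree at most $n-1$. A polynomial lies in $L^1(\R,\jp x^{-n}dx)$ exactly when its degree is at most $n-2$. By Lemma \ref{fun}(iii), such a polynomial $p$ satisfies $\int f^{(n)}p\,dx=0$ for all $f\in\fF_n$.

Subtracting a suitable $p$ from the function $\eta$ of Proposition \ref{higher} or \ref{first} therefore gives a unique $\eta_n$ with the stated normalization. It is real-valued because $\ell(\bar f)=\overline{\ell(f)}$. Parts (i) and (ii) follow from the same propositions and Lemma \ref{rem}(iii), since $\Tr P_kXP_k\to\Tr X$ for $X\in\S^1$.

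It remains to prove (iii). We may assume $\epsilon\le1$. Let $g\in\D$ and $f(x)=\int_0^xg$. Apply Proposition \ref{bounds}(ii) to $\chi_sf$ and let $s\to\infty$. With Lemma \ref{fun}(ii), this gives
\begin{align*}
\Big|\int g^{(n-1)}\eta_n\,dx\Big|&\le c\,([f]+\|g\|_{L^1})\|K\|_n^n\\
&\le c(1+\epsilon^{-1})\|K\|_n^n\,\|\jp x^{n+\epsilon}g^{(n-1)}\|_\infty .
\end{align*}
By the Hahn--Banach and Riesz theorems, \eqref{epsbound} holds for $\eta_n-p$ with some polynomial $p$ of degree at most $n-2$ (and $p=0$ if $n=1$). In the same way, Proposition \ref{bounds}(iii) gives \eqref{logbound} for $\eta_n-p$ with some polynomial $p$. This $p$ is integrable against $\jp x^{-n}$, so its degree is again at most $n-2$.

In both cases the normalization gives $\int_{-1}^1|p|^2=\int_{-1}^1(p-\eta_n)\bar p$. Norms on a finite-dimensional space are equivalent, so
\[\int_\R|p|\jp x^{-n}dx\le c\int_{-1}^1|\eta_n-p|\,dx .\]
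Hence both bounds hold for $\eta_n$ itself. For bounded $V$ we have $\|K^{(y)}\|\le\|V\|/y$, and we take $y=1+\|V\|/\delta_n$.
\end{proof}

\begin{cor}\label{schatten}
Let $V=V^*\in\S^n$, and let $\xi_n\in L^1(\R)$ be the spectral shift function of \cite{Kr,Ko,PSS}. If $f$ is bounded, $f^{(n)}\in L^\infty$, and $R_n(f)\in\S^1$, then $\Tr R_n(f)=\int f^{(n)}\xi_n\,dx$.
\end{cor}

\begin{proof}
For $1\le k<n$, the function $f$ lies in the Besov class $B^k_{\infty1}$. By \cite[Section 5]{Pe06}, $f^{[k]}$ has finite projective norm and $t\mapsto f(H_t)$ is $n-1$ times differentiable. Moreover, $R_k(f)=T_{f^{[k]}}^{H_1,H,\dots,H}(V,\dots,V)\in\S^{n/k}$. With $D_k=T^{H,\dots,H}_{\chi_y^{[k]}}(V,\dots,V)$, the Leibniz rule gives
\[R_n(\chi_yf)=\chi_y(H)R_n(f)+\sum_{k=1}^{n-1}D_kR_{n-k}(f)+R_n(\chi_y)f(H_1).\]
Since $\|\chi_y^{(k)}\|_\M=O(y^{-k})$, we have $\|D_k\|_{n/k}\to0$ and $\|R_n(\chi_y)\|_1\to0$. So $R_n(\chi_yf)\to R_n(f)$ in $\S^1$. The function $\chi_yf\in\fF_n$ has compact support, and $\eta_n-\xi_n$ is a polynomial of degree less than $n$. By Theorem \ref{main}(i), $\Tr R_n(\chi_yf)=\int(\chi_yf)^{(n)}\xi_n\,dx$. Let $y\to\infty$.
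\end{proof}

\section{Optimality}\label{sec:opt}

Call a pair \emph{diagonal} if $H=\bigoplus_ka_kI_{m_k}$ and $V=\bigoplus_kv_kI_{m_k}$, where $0<|v_k|\le2^{-k}$ and
\begin{equation}\label{mult}
2^{-k}\le m_k\big(|v_k|/\jp{a_k}\big)^n\le2^{1-k}.
\end{equation}
Such multiplicities $m_k\in\N$ exist for any choice of $a_k$ and $v_k$. For a diagonal pair, $V$ is bounded and $V(H-iI)^{-1}\in\S^n$. Thus the first three statements below already hold within the setting of \cite{vNS}. In this section $p$ is an arbitrary polynomial of degree less than $n$.

\begin{prop}[The weight]
Let $\omega>0$ be continuous with $\sup_x\jp x^n\omega(x)=\infty$. There is a diagonal pair for which no function $\eta_n+p$ lies in $L^1(\R,\omega\,dx)$.
\end{prop}

\begin{proof}
Choose points $a_k$ at mutual distances greater than $1$ with $\jp{a_k}^n\omega(a_k)\ge2^k$. Take $v_k\in(0,2^{-k}]$ so small that $v_k\jp{a_k}^n\omega(a_k)\le2^{-k}$ and $\frac12\le\omega/\omega(a_k)\le2$ on $I_k=[a_k,a_k+v_k]$. By Taylor's formula, $\eta_n$ equals, up to a polynomial of degree less than $n$,
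\[\eta(x)=\sum_km_k\frac{(a_k+v_k-x)^{n-1}}{(n-1)!}1_{I_k}(x).\]
By \eqref{mult}, $\int_{I_k}\eta\,\omega\ge1/(2\cdot n!)$ for every $k$, while $\int_{I_k}|p|\,\omega\to0$.
\end{proof}

\begin{prop}[The bounds]
Let $\H=\C$, $H=a>1$, and $V=-a$, so that $\|K\|_n<1$ and $\|V\|=a$. For $0\le\epsilon\le1$,
\[\int_\R|\eta_n+p|\jp x^{-n-\epsilon}dx\ge c\int_1^ax^{-1-\epsilon}dx .\]
Hence the factors $\log(2+\|V\|)$ and $\epsilon^{-1}$ in Theorem \ref{main}(iii) have the optimal order.
\end{prop}

\begin{proof}
Up to a polynomial, $\eta_n$ equals $\eta=(-1)^nx^{n-1}1_{[0,a]}/(n-1)!$. The norms of $L^1(1,2)$ and $L^1(-2,-1)$ are equivalent on polynomials of degree less than $n$. By dyadic scaling, the weighted integral of $|p|$ over $(1,\infty)$ is at most $c$ times that over $(-\infty,-1)$, where $\eta=0$. The triangle inequality on $(1,\infty)$ gives the claim.
\end{proof}

\begin{prop}[The test functions]
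Let $f$ be bounded and continuous. If $R_n(f)$ exists and lies in $\S^1$ for every diagonal pair, then $f\in\fF_n$. Consequently, for any family of pairs that satisfy \eqref{hyp} and include the diagonal ones, \eqref{tff} holds throughout the family if and only if $R_n(f)\in\S^1$ throughout the family.
\end{prop}

\begin{proof}
Let $r(a,v)=f(a+v)-\sum_{k<n}f^{(k)}(a)v^k/k!$. There are $C_f,v_0>0$ such that $|r(a,v)|\le C_f(|v|/\jp a)^n$ whenever $|v|\le v_0$. Otherwise we could find $a_k$ and $0<|v_k|\le2^{-k}$ with $|r(a_k,v_k)|>2^k(|v_k|/\jp{a_k})^n$. The corresponding diagonal pair would have $\|R_n(f)\|_1=\sum_km_k|r(a_k,v_k)|=\infty$.

The $n$th difference of $f$ at $a$ with step $v$ equals $\sum_j(-1)^{n-j}\binom njr(a,jv)$. Dividing by $v^n$ and letting $v\to0$ shows that $|f^{(n)}|\le cC_f\jp x^{-n}$ in the sense of distributions. So $f\in\fF_n$, and the last assertion follows from Theorem \ref{main}(i).
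\end{proof}

\begin{prop}[The hypothesis]
Let $H\ge0$, and let $V$ be a form with compact weighted operator $K$. Assume that $n$ is even or that $K$ has a definite sign. If \eqref{tf} holds for all $f\in\fW_n$ with some $\eta\in L^1(\R,\jp x^{-n}dx)$, then $K\in\S^n$.
\end{prop}

\begin{proof}
Put $G_s=(H+s)^{-1}$ and $L_s=(\Lambda G_s)^{1/2}K(\Lambda G_s)^{1/2}$. Then $\|L_s\|\to0$ as $s\to\infty$. Fix $b\ge1$ with $\|L_s\|\le\frac12$ for $s\ge b$, so that $H_t\ge-b$ for $|t|\le1$. Testing with $f\in\D$ supported in $(-\infty,-b)$ shows that $\eta$ is a polynomial there, of degree at most $n-2$. After subtracting it, we may assume that $\eta=0$ on $(-\infty,-b)$.

For $s>b$, take $f\in\fW_n$ equal to $(x+s)^{-1}$ on $[-b,\infty)$; it exists by \cite[Proposition 3.3]{vNS}. Its remainder is $(-1)^nG_s^{1/2}L_s^n(I+L_s)^{-1}G_s^{1/2}$, and $L_s^n$ has a definite sign. Therefore
\[\tau(s):=\Tr G_s^{1/2}|L_s|^nG_s^{1/2}\le\tfrac32\,n!\int_{-b}^\infty|\eta(x)|(x+s)^{-n-1}dx .\]
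With $a=b+1$, it follows that $\int_a^\infty\tau(s)\,ds<\infty$.

Let $\Phi$ be smooth and zero near the origin, with $0\le x\Phi'(x)\le n|x|^n$. Then $\Phi(L_s)$ has finite rank and vanishes for large $s$. Since $\partial_sL_s=-\frac12(G_sL_s+L_sG_s)$,
\[-\partial_s\Tr\Phi(L_s)=\Tr G_s^{1/2}L_s\Phi'(L_s)G_s^{1/2}\le n\tau(s).\]
So $\Tr\Phi(L_a)\le n\int_a^\infty\tau$. Letting $\Phi$ increase to $|x|^n$ gives $L_a\in\S^n$. As $\Lambda G_a$ is invertible, $K\in\S^n$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Regularized determinants}

Let $A(z)=K\Lambda(H-z)^{-1}$. For $z\notin\R$, the regularized determinant \cite[Chapter 9]{Si} satisfies
\[{\det}_n(I+A(z))=\exp\Big((-1)^{n-1}(n-1)!\int_\R\frac{\eta_n(x)}{(x-z)^n}\,dx\Big),\]
and the integral converges absolutely. This extends to \eqref{hyp} the relation studied by Koplienko \cite{Ko} for $V\in\S^n$. To prove it, note that the logarithmic derivative of the left hand side is
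\[(-1)^{n-1}\Tr A(z)^n(I+A(z))^{-1}(H-z)^{-1}.\]
By \eqref{gammarem}, this equals $-\Tr R_n((\cdot-z)^{-1})$. By \eqref{tff}, the right hand side has the same logarithmic derivative. Both sides tend to $1$ as $z\to\pm i\infty$.

\subsection{Differential operators}

Let $V$ be multiplication by a real-valued $v\in L^n(\R^d)$. Let $H=-\Delta$ with $n>d/2$, or let $H$ be a free Dirac operator with $n>d$. The Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Si} gives
\[\|K\|_n\le\big\||v|^{1/2}\Lambda^{-1/2}\big\|_{2n}^2\le c_{d,n}\|v\|_{L^n}.\]
So Theorem \ref{main} applies without the assumption $v\in L^\infty$ made in \cite[Section 5.2]{vNS}, and the bound \eqref{epsbound} involves only $\|v\|_{L^n}$.

Finally, let $H=-\Delta$, let $\Sigma\subset\R^d$ be a smooth compact hypersurface with $d\ge2$, and let
\[V[\phi,\psi]=\int_\Sigma\alpha\,\phi\,\overline\psi\,dS\]
with real-valued $\alpha\in L^\infty(\Sigma)$. The restriction map from $H^1(\R^d)$ to $L^2(\Sigma)$ factors through $H^{1/2}(\Sigma)$, so its singular values are $O(j^{-1/(2d-2)})$. Those of $K$ are therefore $O(j^{-1/(d-1)})$. Theorem \ref{main} applies for every $n\ge d$, although $V$ is not given by an operator.

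\end{document}
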